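\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UE}{\overline{\mathbb{E}}}
\newcommand{\LE}{\underline{\mathbb{E}}}
\newcommand{\UP}{\overline{\mathbb{P}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\title{L\'evy's zero-one law with a single forecasting system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the game-theoretic version of L\'evy's zero-one law due to
Shafer, Vovk, and Takemura. For a Borel, or even Suslin, payoff, the
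conditional upper expectations in their inequality can be replaced by the
conditional expectations of one precise forecasting system, while the
exceptional set remains null in the original imprecise protocol. For a bounded
Borel payoff, the inequality can be turned into convergence if and only if the
payoff can be estimated consistently by some method. We also show that
measurability cannot be dispensed with, and that in Borel protocols the
forecasting system can be taken to be a probability measure.
\end{abstract}

\section{Introduction}

The subject of this article is the main result of Shafer, Vovk, and Takemura
(\cite{SVT}, Theorem~2): in any discrete-time prediction protocol, every
function $\xi$ that is bounded below satisfies
\begin{equation}\label{eq:SVT}
  \liminf_{n\to\infty}\UE(\xi\mid\omega^n)\ge\xi(\omega)
\end{equation}
for almost all sequences of outcomes $\omega$. Here $\omega^n$ consists of the
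first $n$ outcomes and $\UE$ is game-theoretic upper expectation. An upper
expectation dominates the expectations of all probability models compatible with
the protocol, and a model that comes close to it after $n$ trials may be far
from it after $n+1$. So (\ref{eq:SVT}) does not assert that any particular model
learns anything about $\xi$.

We show that one model does. For every Borel $\xi$ that is bounded below there
is a precise forecasting system $\Phi$, compatible with the protocol, such that
\begin{equation}\label{eq:main}
  \liminf_{n\to\infty}\E_\Phi(\xi\mid\omega^n)\ge\xi(\omega)
\end{equation}
for almost all $\omega$ (Theorem~\ref{thm:main}, which also covers Suslin
functions and relaxes boundedness from below to integrability). Since
$\E_\Phi\le\UE$, this implies (\ref{eq:SVT}). The words ``almost all'' still
refer to the original protocol. Thus (\ref{eq:main}) holds almost surely under
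all compatible probability measures, including those singular to the one given
by $\Phi$, about which the classical law says nothing.

Two further improvements would be desirable: equality in (\ref{eq:main}), and no
measurability assumption. For bounded $\xi$ we determine exactly when each is
possible. If $\xi$ is Borel, some $\Phi$ achieves
$\E_\Phi(\xi\mid\omega^n)\to\xi(\omega)$ almost surely if and only if some
function of $\omega^n$, of any kind, converges to $\xi(\omega)$ almost surely
(Theorem~\ref{thm:equality} and Corollary~\ref{cor:equality}). In \cite{SVT},
convergence is obtained only when the upper and lower expectations of $\xi$
coincide. For non-measurable $\xi$, the natural form of (\ref{eq:main}) turns
out to be equivalent to a minimax equality, and it can fail.

The later versions of the law that we know of, in \cite{SV} and in \cite{TBC}
(Theorem~19), are about the upper expectation, as (\ref{eq:SVT}) is. It is also
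known that $\UE(\xi\mid s)$ is often the supremum of the expectations of
compatible models. See \cite{SV,TB} for finite outcome spaces and \cite{F} for
finite horizons. In the language of gambling theory, infinite-horizon results
of this kind for general spaces go back to Maitra, Purves, and Sudderth
\cite{MPS}; see \cite{PS,MS} for the finitely additive theory. We use such a
result (Proposition~\ref{prop:minimax}) and do not claim it as new. It lets the
model change with the situation $s$, and our task is to avoid that.

Our construction builds on the idea of abandoning a plan when it stops being
nearly optimal, which is used to obtain strategies that are $\epsilon$-optimal
in all subgames \cite{GK,MY,FHMP}. That idea alone leaves an error $\epsilon$ in
(\ref{eq:main}) and does not give convergence. The closest precursors of
Theorem~\ref{thm:equality} concern unconstrained sequences of outcomes. They are
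Juhl's theorem \cite{J} that solvable inductive problems of a broad type can be
solved by conditioning a suitable prior, and the recovery of functions of Baire
class one by Darji and Evans \cite{DE} and Lecomte \cite{L}.

Section~\ref{sec:expectation} recalls game-theoretic expectation, and
Section~\ref{sec:systems} expresses it in terms of forecasting systems. The
main results are in Section~\ref{sec:levy}, whose second part treats the case of
equality. Section~\ref{sec:measurability} deals with non-measurable functions.
Up to that point forecasts may be merely finitely additive, as they must be at
the level of generality of \cite{SVT}. Section~\ref{sec:measure} produces
countably additive probability measures.

We write $\N=\{1,2,\ldots\}$, $\I_E$ for the indicator of $E$, $\|\cdot\|$ for
the supremum norm, and $\xi^\pm=\max(\pm\xi,0)$. ``Positive'' means $\ge0$.

\section{Game-theoretic expectation and negligible events}
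\label{sec:expectation}

Fix a non-empty set $\X$ of outcomes. Elements of $\Omega:=\X^\infty$ are
\emph{paths}, subsets of $\Omega$ are \emph{events}, and elements of the set
$\X^*$ of finite sequences are \emph{situations}. The empty situation is $\Box$,
the length of $s$ is $|s|$, and $s\subseteq t$ means that $t$ extends $s$. Let
$\Gamma(s)$ be the set of paths through $s$, and put
$[A]:=\bigcup_{s\in A}\Gamma(s)$ for $A\subseteq\X^*$. A \emph{cut} is a set of
situations none of which extends another.

An \emph{outer probability content} is a functional on the bounded below
functions $\X\to(-\infty,\infty]$ that is monotone, subadditive, and positively
homogeneous, and maps each constant to itself. We do not assume countable
subadditivity. A \emph{protocol} assigns an outer probability content $\EEE_s$
to each situation $s$. In situation $s$, Skeptic may buy any payoff $f$ at the
price $\EEE_s(f)$; World then picks $x\in\X$, Skeptic collects $f(x)$, and play
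moves to $sx$. In the basic protocol of \cite{SVT}, $\EEE_s$ depends only
on~$|s|$.

A \emph{supermartingale} is a bounded below function
$S:\X^*\to(-\infty,\infty]$ with $\EEE_s(S(s\,\cdot))\le S(s)$ for all $s$. It
is a \emph{martingale} if equality always holds. It \emph{hedges}
$\xi:\Omega\to[-\infty,\infty]$ from $s$ if
$\liminf_nS(\omega^n)\ge\xi(\omega)$ for all $\omega\in\Gamma(s)$; only its
values at the extensions of $s$ matter for this. Set
\[
  \UE(\xi\mid s):=\inf\{S(s): S\text{ hedges $\xi$ from $s$}\},\qquad
  \LE(\xi\mid s):=-\UE(-\xi\mid s),
\]
and $\UP(E\mid s):=\UE(\I_E\mid s)$. An event $E$ is \emph{null} if
$\UP(E\mid\Box)=0$, and a property holds \emph{almost surely} if it holds
outside a null event.

We will use the following elementary facts from \cite{SVT}, whose proofs are
unaffected when $\EEE_s$ depends on $s$. The functional $\UE(\cdot\mid s)$ is
monotone, subadditive, and positively homogeneous, preserves constants, and
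dominates $\LE(\cdot\mid s)$. A hedge of $\xi$ from $s$ is at least $\inf\xi$ at
all extensions of $s$. If $\xi$ is bounded below, $\UE(\xi\mid\cdot)$ is a
supermartingale. Finally, for a positive supermartingale $S$ and $c>0$,
\begin{equation}\label{eq:ville}
  \UP\bigl(S(\omega^n)>c\text{ for some }n\ge|s|\bigm|s\bigr)\le S(s)/c.
\end{equation}
Notice also that a supermartingale whose value at $v$ exceeds $\UE(\xi\mid v)$
can be continued from $v$ as a hedge of $\xi$. Doing this at all the situations
$sx$ shows that $\UE(\xi\mid\cdot)$ is a martingale when $\xi$ is bounded.

The next lemma is our substitute for countable subadditivity.

\begin{lemma}\label{lem:cuts}
For $j\in\N$, let $\tau_j$ be a cut consisting of extensions of $s$ of length at
least $j-1$. Let $B_j\subseteq[\tau_j]$ and $a_j\ge0$ satisfy
$\UP(B_j\mid t)\le a_j$ for all $t\in\tau_j$. Then
$\UP(\bigcup_jB_j\mid s)\le\sum_ja_j$.
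\end{lemma}
\begin{proof}
Let $S_j$ equal $a_j+\epsilon2^{-j}$ until $\tau_j$ is reached and hedge
$\I_{B_j}$ from then on. At any given trial all but finitely many $S_j$ are
still constant, so $\sum_jS_j$ is a supermartingale. It hedges the indicator of
$\bigcup_jB_j$ from $s$, starting with $\sum_ja_j+\epsilon$.
\end{proof}

Call an event $N$ \emph{negligible} if $\UP(N\mid s)=0$ for every $s$. Such
events are null. By subadditivity, changing a bounded function on a negligible
event does not change its upper expectations.

\begin{lemma}\label{lem:union}
If $N_r$ is negligible for each $r\in\X^*$, so is
$\bigcup_r(N_r\cap\Gamma(r))$. In particular, a countable union of negligible
events is negligible.
\end{lemma}
\begin{proof}
Given $s$, apply Lemma~\ref{lem:cuts} with $a_j=0$, with $\tau_j$ the extensions
of $s$ of length $|s|+j$, and with
$B_j=\Gamma(s)\cap\bigcup_{|r|\le j}(N_r\cap\Gamma(r))$. For $t\in\tau_j$, the
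event $B_j\cap\Gamma(t)$ is covered by finitely many $N_r$. For the second
statement let $N_r$ depend only on $|r|$.
\end{proof}

Let $L(\xi)$ be the set of paths on which (\ref{eq:SVT}) fails. Part (a) of the
following lemma is the theorem of \cite{SVT}, and part (b) is the game-theoretic
form of Doob's convergence theorem. The proof condenses the multiplicative
argument of \cite{SVT}.

\begin{lemma}\label{lem:levy}
\textup{(a)} If $\xi$ is bounded below, $L(\xi)$ is negligible.
\textup{(b)} A positive supermartingale $S$ converges in $[0,\infty]$ outside a
negligible event.
\end{lemma}
\begin{proof}
Assume $\xi\ge0$. By Lemma~\ref{lem:union}, it suffices to fix rational numbers
$0<a<b$ and show that $B$ is negligible, where $B$ is the event
$\liminf_n\UE(\xi\mid\omega^n)<a<b<\xi(\omega)$ in case (a) and the event
$\liminf_nS(\omega^n)<a<b<\limsup_nS(\omega^n)$ in case (b). In both cases each
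path in $B$ visits infinitely many situations $t$ with the following property:
there is a positive supermartingale $T$ with $T(t)<a$ that later exceeds $b$ on
every path in $B\cap\Gamma(t)$.

Let $c>\rho:=\sup_u\UP(B\mid u)$. From such a $t$, follow $(c/b)T$ until $T$
exceeds $b$, and then continue with a hedge of $\I_B$. This gives
$\UP(B\mid t)\le ca/b$. Lemma~\ref{lem:cuts}, applied to the first such
situations after an arbitrary $s$, gives $\rho\le ca/b$. Hence
$\rho\le\rho a/b$, and $\rho=0$.
\end{proof}

\section{Upper expectation in terms of forecasting systems}
\label{sec:systems}

A \emph{forecast} is a finitely additive probability $p$ on all subsets of $\X$.
We write $p(f)$ for the integral of a bounded function $f$, and
$p(f):=\sup_kp(\min(f,k))$ if $f$ is only bounded below. For each $s$, fix a
non-empty set $\CCC_s$ of forecasts such that
\begin{equation}\label{eq:envelope}
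  \EEE_s(f)=\sup_{p\in\CCC_s}p(f)\quad\text{for all bounded $f$}.
\end{equation}
This is no restriction on the protocol: by the Hahn--Banach theorem, the set of
all forecasts dominated by $\EEE_s$ will do. Our results hold for every choice
of the sets $\CCC_s$ satisfying (\ref{eq:envelope}), convex or not.

A \emph{forecasting system}, or simply a \emph{system}, is a function $\Phi$
with $\Phi(s)\in\CCC_s$ for all $s$. A system is itself a protocol, so we can
speak of $\Phi$-supermartingales, $\Phi$-negligible events, $\UE_\Phi$,
$\LE_\Phi$, $\UP_\Phi$, and $L_\Phi(\xi)$. Every supermartingale is a
$\Phi$-supermartingale, whence $\UE_\Phi\le\UE$. For bounded $\xi$, both
$\UE_\Phi(\xi\mid\cdot)$ and $\LE_\Phi(\xi\mid\cdot)$ are $\Phi$-martingales,
since forecasts are linear.

\begin{lemma}\label{lem:compare}
Let $\eta:\Omega\to[0,1]$, and let $\tau$ be a cut of extensions of $u$. Suppose
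that systems $\Phi$ and $\Psi$ agree at all extensions of $u$ that have no
prefix in $\tau$. If a positive $\Psi$-supermartingale $T$ satisfies
\[
  \UE_\Psi(\eta\mid v)\le\UE_\Phi(\eta\mid v)+T(v)
\]
for all $v\in\tau$, then this inequality also holds for $v=u$.
\end{lemma}
\begin{proof}
Let $S$ be a $\Phi$-hedge of $\eta$ from $u$, and let $\epsilon>0$. Until $\tau$
is reached, $S+T+\epsilon$ is a $\Psi$-supermartingale. At $v\in\tau$ it exceeds
$\UE_\Psi(\eta\mid v)$ and can be continued as a $\Psi$-hedge of $\eta$. The
result is a $\Psi$-hedge of $\eta$ from $u$.
\end{proof}

Give $\Omega$ the product of the discrete topologies, so that the open events
are those of the form $[A]$. An event is \emph{Suslin} if it is the projection
of a closed subset of $\Omega\times\N^\infty$. The Suslin events include the
Borel events and are closed under countable unions and intersections. A function
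$\xi$ is \emph{Suslin} if $\{\xi>a\}$ is Suslin for all real $a$. If $\X$ is a
Polish space, this covers all Borel and upper semianalytic functions in the
usual product topology, which is coarser.

As explained in the introduction, the next result is essentially known.
L\'evy's law gives it a short proof.

\begin{proposition}\label{prop:minimax}
If $\xi$ is bounded and Suslin, $\UE(\xi\mid s)=\sup_\Phi\LE_\Phi(\xi\mid s)$
for all $s$.
\end{proposition}
\begin{proof}
Denote the supremum by $W(\xi\mid s)$; clearly $W\le\UE$. Using $p\in\CCC_s$ in
situation $s$ and a nearly optimal system from each $sx$, we see that
$W(\xi\mid s)\ge p(W(\xi\mid s\,\cdot))$. By (\ref{eq:envelope}),
$W(\xi\mid\cdot)$ is a supermartingale.

\emph{Open events.} The supermartingale $W(\I_{[A]}\mid\cdot)$ equals $1$ at all
extensions of elements of $A$. So it hedges $\I_{[A]}$, and
$W(\I_{[A]}\mid s)=\UP([A]\mid s)$.

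\emph{Suslin events.} Let $E$ be the projection of a closed set $F$. For a word
$w\in\N^*$, let $E_w$ be the set of $\omega$ such that $(\omega,y)\in F$ for
some $y$ extending $w$; thus $E_w=\bigcup_kE_{wk}$. Let $\epsilon\in(0,1)$ and
$\epsilon_j:=\epsilon2^{-j}$. We define a system $\Phi$ in steps, the first of
which begins at $s$ with the empty word.

Suppose that step $j$ begins at $t$ with the word $w$. Let $A$ be the set of
proper extensions $u$ of $t$ such that $\UP(E_{wk}\mid u)>1-\epsilon_j$ for some
$k$. By Lemmas~\ref{lem:union} and~\ref{lem:levy}, $[A]$ contains
$E_w\cap\Gamma(t)$ up to a negligible event. By the case of open events, there
is a system $\Psi$ with
\[
  \UP_\Psi([A]^c\mid t)\le1-\UP(E_w\mid t)+\epsilon_j.
\]
Let $\Phi$ follow $\Psi$ until $A$ is entered, and begin step $j+1$ there with a
corresponding word $wk$. By Lemma~\ref{lem:compare} with $T=0$ and the two
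systems interchanged, the same bound holds for $\UP_\Phi([A]^c\mid t)$. This
bound is $1-\UP(E\mid s)+\epsilon_1$ for $j=1$ and at most
$\epsilon_{j-1}+\epsilon_j$ for $j>1$. By Lemma~\ref{lem:cuts}, the upper
$\Phi$-probability given $s$ that some step never ends is at most
$1-\UP(E\mid s)+2\epsilon$.

If all steps end along $\omega$, the words build up a sequence $y$, and every
neighbourhood of $(\omega,y)$ meets $F$. Then $\omega\in E$. Therefore
$\LE_\Phi(\I_E\mid s)\ge\UP(E\mid s)-2\epsilon$.

\emph{Suslin functions.} Assume $0\le\xi\le1$. For rational $a>0$, we have
$W(\xi\mid u)\ge a\UP(\xi>a\mid u)$ by the previous case. By
Lemmas~\ref{lem:union} and~\ref{lem:levy},
$\liminf_nW(\xi\mid\omega^n)\ge\xi(\omega)$ outside a negligible event. Hence
$\UE(\xi\mid s)\le W(\xi\mid s)$.
\end{proof}

Applying the proposition to the protocol $\Phi$, with $\CCC_s=\{\Phi(s)\}$, we
find that $\UE_\Phi(\xi\mid s)=\LE_\Phi(\xi\mid s)$ for bounded Suslin $\xi$
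(cf.\ \cite{PS}). We denote the common value by $\E_\Phi(\xi\mid s)$. It extends
to a positive linear functional on the span of the bounded Suslin functions.
For unbounded functions we use the usual definitions:
$\E_\Phi(\xi\mid s):=\sup_k\E_\Phi(\min(\xi,k)\mid s)$ if $\xi\ge0$, and
$\E_\Phi(\xi\mid s):=\E_\Phi(\xi^+\mid s)-\E_\Phi(\xi^-\mid s)$ if the last term
is finite. The inequality $\E_\Phi\le\UE$ persists.

\section{L\'evy's zero-one law}
\label{sec:levy}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For every Suslin function $\xi:\Omega\to[-\infty,\infty]$ there is a forecasting
system $\Phi$ such that, for all $\omega$ outside a negligible event,
\[
  \liminf_{n\to\infty}\UE(\xi^-\mid\omega^n)<\infty
  \quad\Longrightarrow\quad
  \liminf_{n\to\infty}\E_\Phi(\xi\mid\omega^n)\ge\xi(\omega).
\]
In particular, if $\xi$ is bounded below, \textup{(\ref{eq:main})} holds almost
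surely.
\end{theorem}

Some integrability is needed even for a fair coin, where a finite function can
have expectation $-\infty$ in every situation.

The core of the proof is a statement in which the payoff may change as play
proceeds. This extra freedom will give us the case of equality. Say that a
bounded function $\xi$ has the \emph{minimax property} if
$\UE(\xi\mid s)=\sup_\Phi\UE_\Phi(\xi\mid s)$ for all $s$. Bounded Suslin
functions have it, by Proposition~\ref{prop:minimax}.

\begin{proposition}\label{prop:switch}
Let the functions $\xi_r:\Omega\to[0,1]$, $r\in\X^*$, have the minimax property,
and let $\epsilon\in(0,1)$. Let $N$ be the negligible event
$\bigcup_r(L(\xi_r)\cap\Gamma(r))$. There is a system $\Phi$ such that
\[
  \liminf_{n\to\infty}\UE_\Phi(\eta\mid\omega^n)\ge\eta(\omega)
\]
whenever $\omega\notin N$ and $\eta:\Omega\to[0,1]$ satisfy
$\|\xi_{\omega^n}-\eta\|\to0$. If all $\xi_r$ equal the same function $\xi$, then
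in addition $\UE_\Phi(\xi\mid s)\ge\UE(\xi\mid s)-\epsilon$ for all $s$.
\end{proposition}

Here is the idea. The system $\Phi$ follows a nearly optimal system $\Psi$ until
an alarm rings, and then makes a new plan. The alarm rings if $\Psi$ stops being
nearly optimal, or if the path begins to look like one on which L\'evy's law for
$\Psi$ fails. On a path with finitely many alarms we can use L\'evy's law for
the last $\Psi$. On a path with infinitely many, $\Phi$ is asymptotically
optimal and we can use (\ref{eq:SVT}).

The difficulty is that $\UE_\Phi(\eta\mid\omega^n)$ also depends on plans made
after alarms off the path $\omega$, where $\xi_r$ may be far from $\eta$. We
therefore introduce checkpoints and make each plan aim at the payoff recorded
two checkpoints earlier. Then the next plan aims, with high probability, at a
payoff that has already been seen on $\omega$.

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
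Put $\delta_u:=\epsilon2^{-|u|}/5$. For a system $\Psi$, let
$N_\Psi:=\bigcup_r(L_\Psi(\xi_r)\cap\Gamma(r))$. This event is
$\Psi$-negligible, and $N$ is negligible, by Lemmas~\ref{lem:union}
and~\ref{lem:levy}. If $\|\xi_{\omega^n}-\eta\|\to0$, approximating $\eta$ by
$\xi_{\omega^m}$ gives
\begin{equation}\label{eq:limit}
  \omega\notin N\ \Longrightarrow\ \omega\notin L(\eta),\qquad
  \omega\notin N_\Psi\ \Longrightarrow\ \omega\notin L_\Psi(\eta).
\end{equation}
A \emph{$\Psi$-cover} of an event $K$ at $t$ is a set $A$ of proper extensions
of $t$ such that $K\cap\Gamma(t)\subseteq[A]$ and
$\UP_\Psi([A]\mid t)\le\delta_t$. Every $\Psi$-negligible event has one: take a
$\Psi$-hedge $S$ of $\I_K$ with $S(t)<\delta_t/2$, let $A$ consist of the
extensions of $t$ where $S>1/2$, and use (\ref{eq:ville}).

\emph{Stages.} A stage begins in a situation $t$ with a \emph{target} $\zeta$,
which is one of the functions $\xi_r$. Choose a system $\Psi$ with
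$\UE_\Psi(\zeta\mid t)\ge\UE(\zeta\mid t)-\delta_t^2$. The function
\[
  D:=\UE(\zeta\mid\cdot)-\UE_\Psi(\zeta\mid\cdot)
\]
is a positive $\Psi$-supermartingale with $D(t)\le\delta_t^2$. Let the
\emph{alarm set} $A$ be the union of a $\Psi$-cover of $N_\Psi$ at $t$ and the
set of proper extensions $u$ of $t$ with $D(u)>\delta_t$. Put $G:=[A]$. By
(\ref{eq:ville}),
\begin{equation}\label{eq:alarm}
  \UP_\Psi(G\mid t)\le2\delta_t.
\end{equation}
The stage consists of the extensions $u$ of $t$ that have no prefix in $A$. For
these $u$ we set $\Phi(u):=\Psi(u)$, and we have $D(u)\le\delta_t$. A new stage
begins when $A$ is first entered. The first stage begins at $\Box$.

\emph{Checkpoints.} Since $G$ is open,
$\UP_\Psi(G^c\mid\cdot)=1-\UP_\Psi(G\mid\cdot)$. So by Lemma~\ref{lem:levy} the
event
\[
  K:=\{\omega\notin G:\UP_\Psi(G\mid\omega^n)\not\to0\}
\]
is $\Psi$-negligible. The situation $t$ is a checkpoint. For each checkpoint $c$
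of the stage, choose a $\Psi$-cover $B_c$ of $K$ at $c$. Along any path through
$c$, the next checkpoint is the first proper extension of $c$ in $A\cup B_c$, if
there is one. It begins a new stage if it lies in $A$, and belongs to the
present stage otherwise.

Number the checkpoints along a path as $c_0=\Box,c_1,c_2,\ldots$, and put
$c_{-1}=c_{-2}=\Box$. A stage beginning at $c_j$ is given the target
$\xi_{c_{j-2}}$. This completes the recursive definition of $\Phi$.

\emph{Estimates.} Let $\eta:\Omega\to[0,1]$ be arbitrary. Let $u$ belong to a
stage, with notation as above, and let $\tau$ be the cut of first entrances to
$A$ after $u$. Lemma~\ref{lem:compare} with $T=\UP_\Psi(G\mid\cdot)$, which
equals $1$ on $\tau$, gives
\begin{equation}\label{eq:first}
  \UE_\Psi(\eta\mid u)\le\UE_\Phi(\eta\mid u)+\UP_\Psi(G\mid u).
\end{equation}
Taking $u=t$ and $\eta=\zeta$ and using (\ref{eq:alarm}), we get
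$\UE(\zeta\mid t)\le\UE_\Phi(\zeta\mid t)+3\delta_t$. This holds for every
stage. So if a stage begins at $v$ with target $\zeta'$, then for all $\eta$
\begin{equation}\label{eq:start}
  \UE(\eta\mid v)\le\UE_\Phi(\eta\mid v)+3\delta_v+2\|\eta-\zeta'\|.
\end{equation}

Let $c_j$ be the last checkpoint that is a prefix of $u$, and put
\[
  e(u):=\max\bigl(\|\eta-\xi_{c_{j-1}}\|,\|\eta-\xi_{c_j}\|\bigr).
\]
We claim that
\begin{equation}\label{eq:second}
  \UE_\Psi(\eta\mid u)\le\UE_\Phi(\eta\mid u)+4\delta_u+2e(u).
\end{equation}
Consider the checkpoints $c$ of the present stage that occur as $c_{j+1}$ on
some path through $u$, and let $H$ be the union of the events $[B_c]$ over these
$c$. They form a cut of extensions of $u$, so $\UP_\Psi(H\mid u)\le\delta_u$ by
Lemma~\ref{lem:cuts}. Each $v\in\tau$ is a checkpoint $c_i$ with $i\ge j+1$.
There are two possibilities:
\begin{itemize}
\item If $i\le j+2$, the target at $v$ is $\xi_{c_{j-1}}$ or $\xi_{c_j}$. By
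  (\ref{eq:start}) and $\UE_\Psi\le\UE$, we have
  $\UE_\Psi(\eta\mid v)\le\UE_\Phi(\eta\mid v)+3\delta_u+2e(u)$.
\item If $i\ge j+3$, both $c_{j+1}$ and $c_{j+2}$ belong to the present stage.
  Then $c_{j+2}\in B_{c_{j+1}}$, and $\UP_\Psi(H\mid v)=1$.
\end{itemize}
Lemma~\ref{lem:compare} with $T=3\delta_u+2e(u)+\UP_\Psi(H\mid\cdot)$ now proves
(\ref{eq:second}). Combining (\ref{eq:second}) with $D(u)\le\delta_t$, we obtain
\begin{equation}\label{eq:third}
  \UE(\eta\mid u)\le\UE_\Phi(\eta\mid u)
  +\delta_t+2\|\eta-\zeta\|+4\delta_u+2e(u).
\end{equation}
When all $\xi_r$ equal $\xi$, taking $\eta=\xi$ gives the last statement of the
proposition.

\emph{Convergence.} Let $\omega\notin N$ and $\|\xi_{\omega^n}-\eta\|\to0$. If
$\omega$ has infinitely many checkpoints, then $e(\omega^n)\to0$.

Suppose that $\omega$ passes through infinitely many stages. With $u=\omega^n$,
all four error terms in (\ref{eq:third}) tend to $0$. Since
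$\omega\notin L(\eta)$ by (\ref{eq:limit}), we are done.

Otherwise $\omega$ has a last stage. For this stage $\omega\notin G$, so
$\omega\notin N_\Psi$, and (\ref{eq:limit}) gives
$\liminf_n\UE_\Psi(\eta\mid\omega^n)\ge\eta(\omega)$. If $\omega$ has infinitely
many checkpoints, we conclude by (\ref{eq:second}). If it has a last checkpoint
$c$, then $\omega\notin[B_c]$ and so $\omega\notin K$. Thus
$\UP_\Psi(G\mid\omega^n)\to0$, and we conclude by (\ref{eq:first}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\xi\ge0$. Put $\phi(x):=x/(1+x)$ and $\phi(\infty):=1$, and apply
Proposition~\ref{prop:switch} with all $\xi_r$ equal to $\phi(\xi)$. We have
$\phi(\xi)\le\phi(\min(\xi,k))+1/(1+k)$, and $\phi$ lies below its tangents.
Therefore $\E_\Phi(\phi(\xi)\mid u)\le\phi(\E_\Phi(\xi\mid u))$. Since $\phi$ is
an increasing homeomorphism of $[0,\infty]$ onto $[0,1]$, (\ref{eq:main}) holds
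outside a negligible event.

For general $\xi$, let $Z:=\UE(\xi^-\mid\cdot)$ and
$Z_\infty(\omega):=\liminf_nZ(\omega^n)$. The function $Z_\infty$ is Borel. By
Lemma~\ref{lem:levy}, outside a negligible event we have
$Z(\omega^n)\to Z_\infty(\omega)\ge\xi^-(\omega)$. The function
$\eta:=(\xi+Z_\infty)^+$, with the convention $-\infty+\infty=\infty$, is
positive and Suslin. Let $\Phi$ be the system already constructed for $\eta$.

Outside a negligible event, $\eta+\xi^-\le\xi^++Z_\infty$, and so
\[
  \min(\eta,k)+\min(\xi^-,k)\le\min(\xi^+,2k)+\min(Z_\infty,2k).
\]
Both $\E_\Phi(\xi^-\mid u)$ and $\E_\Phi(Z_\infty\mid u)$ are at most $Z(u)$.
Taking expectations and letting $k\to\infty$ therefore gives
$\E_\Phi(\xi\mid u)\ge\E_\Phi(\eta\mid u)-Z(u)$ whenever $Z(u)<\infty$. Hence,
outside a negligible event, $Z_\infty(\omega)<\infty$ implies
\[
  \liminf_n\E_\Phi(\xi\mid\omega^n)\ge\eta(\omega)-Z_\infty(\omega)=\xi(\omega).
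  \qedhere
\]
\end{proof}

For bounded functions, passing to one system does not enlarge the exceptional
set at all. Indeed, $N=L(\xi)$ when all $\xi_r$ equal $\xi$, so
Proposition~\ref{prop:switch} gives the following.

\begin{corollary}
Let $\xi$ be bounded and Suslin, and let $\epsilon>0$. There is a system $\Phi$
such that $\E_\Phi(\xi\mid s)\ge\UE(\xi\mid s)-\epsilon$ for all $s$, and
\textup{(\ref{eq:main})} holds on exactly the same paths as
\textup{(\ref{eq:SVT})}.
\end{corollary}

\subsection*{The case of equality}

The next theorem says that a single system can match any estimator, on almost
every path where that estimator succeeds.

\begin{theorem}\label{thm:equality}
Let $(Y,d)$ be a metric space with $d\le1$, let $\theta:\Omega\to Y$ be Borel,
and let $g:\X^*\to Y$ be arbitrary. There is a forecasting system $\Phi$ such
that, for all $\omega$ outside a negligible event,
\[
  g(\omega^n)\to\theta(\omega)
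  \quad\Longrightarrow\quad
  \E_\Phi\bigl(d(\theta(\cdot),\theta(\omega))\bigm|\omega^n\bigr)\to0.
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:switch} to $\xi_r:=1-d(\theta(\cdot),g(r))$. If
$g(\omega^n)\to\theta(\omega)$, then $\xi_{\omega^n}$ converges uniformly to
$\eta:=1-d(\theta(\cdot),\theta(\omega))$, and $\eta(\omega)=1$.
\end{proof}

\begin{corollary}\label{cor:equality}
For a bounded Borel function $\xi$, the following are equivalent:
\begin{enumerate}
\item There is a system $\Phi$ with $\E_\Phi(\xi\mid\omega^n)\to\xi(\omega)$
  almost surely.
\item There is a function $g:\X^*\to\mathbb{R}$ with
  $g(\omega^n)\to\xi(\omega)$ almost surely.
\end{enumerate}
\end{corollary}
\begin{proof}
The first condition trivially implies the second. For the converse, assume that
$\xi$ and $g$ take values in $Y=[0,1]$, and apply Theorem~\ref{thm:equality}
with $\theta=\xi$.
\end{proof}

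Taking $Y=[0,1]^\infty$, we see that one system serves any countable family of
functions satisfying the second condition.

\begin{example}
Let $\X=\{0,1\}$ and $\EEE_s(f)=\max f$. Only the empty event is null. By
Theorem~\ref{thm:main}, for every positive Borel $\xi$ some system satisfies
(\ref{eq:main}) on \emph{every} path. By Corollary~\ref{cor:equality}, for
bounded Borel $\xi$ some system converges to $\xi$ on every path if and only if
$\xi$ is of Baire class one. The indicator of the event that only finitely many
$1$s occur is not of this class. So the inequality in Theorem~\ref{thm:main}
cannot be made an equality in general.
\end{example}

\section{The role of measurability}
\label{sec:measurability}

Inequality (\ref{eq:SVT}) needs no measurability. For an arbitrary function, the
weakest reasonable reading of (\ref{eq:main}) has $\UE_\Phi$ in place of
$\E_\Phi$. We can say exactly when it holds.

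\begin{corollary}
Let $\xi$ be any bounded function. There is a system $\Phi$ with
$\liminf_n\UE_\Phi(\xi\mid\omega^n)\ge\xi(\omega)$ outside a negligible event if
and only if $\xi$ has the minimax property.
\end{corollary}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop:switch}. For necessity, the
function $V(s):=\sup_\Psi\UE_\Psi(\xi\mid s)$ is a supermartingale, by the
argument given for $W$ in Proposition~\ref{prop:minimax}. If $\Phi$ exists, $V$
hedges $\xi$ outside a negligible event. Hence $\UE(\xi\mid s)\le V(s)$, and the
opposite inequality always holds.
\end{proof}

The next example shows that Theorem~\ref{thm:main} is false without the Suslin
assumption, even for indicators and even in this weak reading.

\begin{example}
Let $\X$ be the set of ordinals below $\aleph_2$, and let
\[
  \EEE_s(f):=\sup_{x\ne x'}\frac{f(x)+f(x')}2.
\]
Let $\CCC_s$ consist of the discrete probability measures on $\X$ that give mass
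at most $1/2$ to each point; then (\ref{eq:envelope}) holds. There is an event
$E$ such that $\UP(E\mid\Box)=1$ but $\UP_\Phi(E\mid s)=0$ for all $\Phi$
and~$s$.
\end{example}
\begin{proof}
We use Shelah's club guessing theorem (\cite{Sh}, Chapter~III), which holds in
ZFC. For each $\alpha<\aleph_2$ of countably infinite cofinality, it provides a
strictly increasing sequence $y_\alpha\in\Omega$ with supremum $\alpha$, in such
a way that every closed unbounded subset of $\aleph_2$ contains all terms of
some $y_\alpha$. Let $E$ be the set of all $y_\alpha$.

Let $S$ be a supermartingale. For each $s$ there is at most one $x$ with
$S(sx)>S(s)$; call it $F(s)$, and put $F(s):=0$ if there is none. Consider the
ordinals $\gamma<\aleph_2$ such that $F(s)<\gamma$ whenever all terms of $s$ are
below $\gamma$. They form a closed unbounded set, which contains all terms of
some $y_\alpha$. Along this $y_\alpha$, $S$ never increases. So every hedge of
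$\I_E$ has $S(\Box)\ge1$.

Now fix $\Phi$ and $s$. There is a countable set $\X_0\subseteq\X$ that contains
the terms of $s$ and the supports of $\Phi(u)$ for all $u\in\X_0^*$. The
complement of $\X_0^\infty$ has upper $\Phi$-probability $0$ given $s$. The set
$E\cap\X_0^\infty$ is countable, because $y_\alpha\in\X_0^\infty$ forces
$\alpha$ into the closure of $\X_0$, which is countable. Each single path is
$\Phi$-negligible, since all masses are at most $1/2$. By Lemma~\ref{lem:union},
$\UP_\Phi(E\mid s)=0$.
\end{proof}

\section{Countably additive forecasts}
\label{sec:measure}

In this section $\X$ is a Polish space, and topological terms refer to the usual
Polish topologies on $\Omega$, on $\X^*$, and on spaces of probability measures.
For each $s$, let $\DDD_s$ be a set of Borel probability measures on $\X$.
Assume that $\{(s,p):p\in\DDD_s\}$ is Borel and contains the graph of a Borel
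map $s\mapsto p_s$. This holds, for example, if $\DDD_s$ is a non-empty Borel
set depending only on $|s|$. Let $\EEE_s(f)$ be the supremum over $p\in\DDD_s$
of the upper $p$-integral of $f$. Let $\CCC_s$ consist of all forecasts that
extend elements of $\DDD_s$. Then (\ref{eq:envelope}) holds by the Hahn--Banach
theorem.

A \emph{kernel} is a universally measurable map $\Phi$ with $\Phi(s)\in\DDD_s$
for all $s$. It determines a probability measure $Q_\Phi(\cdot\mid s)$ on
$\Gamma(s)$ for each $s$. Having fixed one extension of each Borel probability
measure on $\X$ to a forecast, we also regard $\Phi$ as a system. For bounded
universally measurable $\xi$,
\begin{equation}\label{eq:integral}
  \UE_\Phi(\xi\mid s)=\LE_\Phi(\xi\mid s)=\int\xi\,dQ_\Phi(\cdot\mid s).
\end{equation}
Indeed, for open $G$ the $\Phi$-martingale $Q_\Phi(G\mid\cdot)$ hedges $\I_G$. By
outer regularity, $\UE_\Phi$ is at most the integral for indicators. By
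subadditivity and uniform approximation this extends to $\xi$ and $-\xi$, which
gives (\ref{eq:integral}).

\begin{theorem}\label{thm:measure}
In this setting, $\Phi$ can be taken to be a kernel in Theorem~\ref{thm:main} if
$\xi$ is Borel and bounded below, and in Theorem~\ref{thm:equality} if $Y$ is
Polish and $\theta$ and $g$ are Borel.
\end{theorem}

We need some standard facts from \cite{BS} (Propositions 7.27, 7.44--7.47,
and 7.50). Conditional distributions have versions that are jointly Borel in the
measure and the condition. Universal measurability is preserved by composition
and by integration against universally measurable stochastic kernels. The
supremum of a bounded Borel function of two variables over one of them is
universally measurable, and is attained to within any $\epsilon>0$ by a
universally measurable selection.

We also need the capacitability theorem of \cite{MPS}. It states that, in a
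measurable gambling house on a Polish space, the optimal probability of an
analytic set of histories is the infimum of the optimal probabilities of
$\{\tau<\infty\}$ over the Borel stopping times $\tau$ that are finite on that
set. We use it for the Borel house on $\X^*$ whose gambles at $s$ are the laws
of $sx$ with $x\sim p\in\DDD_s$.

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
It suffices to show that the construction in Proposition~\ref{prop:switch} can
be made to produce a kernel when $\xi_r(\omega)$ is Borel in $(r,\omega)$. Three
choices are made there: the system $\Psi$, the cover of $N_\Psi$, and the covers
$B_c$.

\emph{The system $\Psi$.} For probability measures $\mu$ on $\Omega$, take a
version of the conditional law of the next outcome given $u$ that is Borel in
$(\mu,u)$. Let $\Psi_\mu(u)$ be this law if it belongs to $\DDD_u$, and $p_u$
otherwise. Then $\Psi_\mu$ is a kernel and is Borel in $(\mu,u)$. If
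$\mu=Q_\Phi(\cdot\mid t)$ for a kernel $\Phi$, then
$Q_{\Psi_\mu}(\cdot\mid t)=\mu$. So for bounded Borel $\xi$,
\[
  V(\xi\mid t):=\sup_{\text{kernels }\Phi}\E_\Phi(\xi\mid t)
  =\sup_\mu\E_{\Psi_\mu}(\xi\mid t).
\]
It follows that $V(\xi_r\mid t)$ is universally measurable in $(r,t)$, and that a
$\mu$ attaining it to within $\delta_t^2$ can be selected universally
measurably.

It remains to check that $V=\UE$ on bounded Borel functions. Clearly $V\le\UE$.
Using $p\in\DDD_s$ at $s$ and a universally measurable nearly optimal selection
from the situations $sx$, we see that $V(\xi\mid\cdot)$ is a supermartingale. If
a Borel stopping time $\tau$ is finite on a Borel event $E$, then
$V(\I_{\{\tau<\infty\}}\mid\cdot)$ hedges $\I_E$. The capacitability theorem
thus gives $\UP(E\mid s)\le V(\I_E\mid s)$. The last paragraph of the proof of
Proposition~\ref{prop:minimax} extends this to bounded Borel functions. In
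particular, $D(u)$ is universally measurable in $(r,\mu,u)$, where $\xi_r$ is
the target.

\emph{The cover of $N_\Psi$.} Put $z=(\mu,t)$ and
$\nu_z:=Q_{\Psi_\mu}(\cdot\mid t)$. We claim that for every Borel set $B$ of
pairs $(z,\omega)$ and every $\delta>0$ there is a Borel set $C$ of pairs
$(z,u)$ whose sections satisfy
\[
  B_z\subseteq[C_z],\qquad\nu_z([C_z]\setminus B_z)\le\delta
  \quad\text{for all $z$}.
\]
This is clear if $B$ depends only on $z$ and finitely many outcomes, and such
sets form an algebra. The property passes to countable unions, by using errors
$\delta2^{-k}$. It passes to the intersection $B$ of a decreasing sequence
$B^k$: for each $z$, use a set for $B^k$ with error $\delta/2$, where $k$ is the
least index with $\nu_z(B^k_z\setminus B_z)\le\delta/2$. The claim follows by the
monotone class theorem.

By (\ref{eq:integral}), the set $\{(z,\omega):\omega\in N_{\Psi_\mu}\}$ is Borel
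and has $\nu_z$-null sections. Apply the claim to it, separately for each value
of $|t|$, with $\delta=\delta_t$. The proper extensions of $t$ that have a prefix
in $C_z$ form the required cover. The alarm set $A$ is now universally
measurable jointly with its parameters $(r,\mu,t)$.

\emph{The covers $B_c$.} Write $\Psi=\Psi_\mu$, and let $G_m$ be the event that
$A$ is entered, but not within the first $m$ trials. These events decrease to
$\emptyset$. For $k\in\N$, let $m_k$ be the least $m$ with
$Q_\Psi(G_m\mid c)\le\delta_c4^{-k}$. Let $B_c$ be the set of proper extensions
$u$ of $c$ such that $Q_\Psi(G_{m_k}\mid u)>2^{-k}$ for some $k$. The maximal
inequality gives $Q_\Psi([B_c]\mid c)\le\sum_k\delta_c2^{-k}=\delta_c$. If
$\omega\in\Gamma(c)$ lies outside $G\cup[B_c]$, then for $n>\max(m_k,|c|)$
\[
  Q_\Psi(G\mid\omega^n)=Q_\Psi(G_{m_k}\mid\omega^n)\le2^{-k},
\]
and so $\omega\notin K$. Thus $B_c$ is a $\Psi$-cover of $K$ at $c$. It is
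universally measurable jointly with $(r,\mu,t,c)$.

By induction on $|u|$, the checkpoints preceding $u$ and the parameters
$(r,\mu,t)$ of the stage containing $u$ are universally measurable functions of
$u$. Hence so is $\Phi(u)=\Psi_\mu(u)$.
\end{proof}

We finish with a statement that does not mention games. Let $\mathcal{P}$ be the
set of probability measures on $\Omega$ under which, almost surely and for all
$n$, the conditional law of the next outcome given $\omega^n$ lies in
$\DDD_{\omega^n}$. In general $\mathcal{P}$ is not dominated by any
$\sigma$-finite measure.

\begin{corollary}
For every Borel function $\xi$ that is bounded below, there are
$P\in\mathcal{P}$ and universally measurable versions of its conditional
expectations such that $\liminf_n\E_P(\xi\mid\omega^n)\ge\xi(\omega)$ holds
$Q$-almost surely for every $Q\in\mathcal{P}$.
\end{corollary}
\begin{proof}
Take $P:=Q_\Phi(\cdot\mid\Box)$, with $\Phi$ from Theorem~\ref{thm:measure}. The
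exceptional event $E$ is universally measurable and null. Each $Q\in\mathcal{P}$
equals $Q_{\Psi_Q}(\cdot\mid\Box)$, so $Q(E)\le\UP(E\mid\Box)=0$ by
(\ref{eq:integral}).
\end{proof}

\begin{remark}
The freedom to choose versions is not what makes this work. Suppose that $\X$ is
finite and that each $\DDD_s$ is convex and contains a measure of full support.
Mix that measure into $\Phi(s)$ with weight $2^{-|s|-1}$. This changes
$Q_\Phi(\cdot\mid s)$ by at most $2^{-|s|}$ in total variation, and so preserves
the conclusions of Proposition~\ref{prop:switch} about limits, and with them
Theorem~\ref{thm:measure}. Now $P$ gives non-zero probability to every
situation, and its conditional expectations are the elementary ones.
\end{remark}

\end{document}
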